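\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\ed}{\mathfrak e}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Thin shells that are almost as rigid as solid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal constant in Korn's first inequality measures the rigidity of a shell and its resistance to buckling. For a $C^2$ mid-surface it grows at least like $h^{-1}$ as the thickness $h$ goes to zero, and elliptic shells attain this rate. We prove that rougher shells do far better. Every closed $C^1$ radial graph has arbitrarily small Lipschitz perturbations, independent of $h$, whose Korn constant is $h^{-o(1)}$. We also determine the least Korn constant, up to a factor $h^{-o(1)}$, under two constraints on the shape. It is $d^{-1}$ for shells in a spherical layer of width $d$, and $h^{-2\alpha/(1+\alpha)}$ for mid-surfaces bounded in $C^{1,\alpha}$. Finally, we construct smooth shells of constant thickness, whose mid-surfaces converge to the sphere in $C^1$, with linearized buckling pressure at least $h^{31/16+o(1)}$. For the sphere this pressure is of order $h^2$.
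\end{abstract}

\section{Introduction}
\label{sec:1}

Consider a closed connected surface $S\subset\R^3$ and a small number $h>0$. The shell with mid-surface $S$ and thickness $h$ is
$$\Omega^h=\{x\in\R^3\ :\ \mathrm{dist}(x,S)<h/2\}.$$
Write $e(u)=\frac12(\nabla u+\nabla u^T)$. The \emph{Korn constant} $\K(S,h)$ is the least number such that
\begin{equation}
\label{1.1}
\min_{W=-W^T}\|\nabla u-W\|^2_{L^2(\Omega^h)}\le \K(S,h)\,\|e(u)\|^2_{L^2(\Omega^h)}
\quad\text{for all } u\in H^1(\Omega^h,\R^3).
\end{equation}
For a clamped shell one takes $W=0$. The smaller the constant, the more rigid the shell. In the theory of Grabovsky and Truskinovsky \cite{GT,GH1}, a shell cannot buckle before its largest stress is of order $1/\K$. The constant of a solid body is of order $1$, and that of a plate is of order $h^{-2}$.

The dependence of the constant on the shape has been studied mainly through the curvature. For clamped elliptic, hyperbolic and parabolic shells, under suitable hypotheses on the patch, the rates are $h^{-1}$, $h^{-4/3}$ and $h^{-3/2}$ \cite{GH2,H1,Yao}. Harutyunyan \cite{H2}, whose paper is our starting point, showed that one flat point on an elliptic shell changes $h^{-1}$ into $h^{-3/2}$, and related this to the localization of buckling. Recent work treats sign-changing curvature \cite{CY} and the nonlinear inequality \cite{Hyp}. In all these results the best rate is $h^{-1}$. Indeed, a bending of wavelength $\sqrt h$ shows that no $C^2$ mid-surface does better.

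We consider the underlying extremal problem: \emph{how rigid can a shell of thickness $h$ be made by the choice of its shape?} We use only radial graphs of bounded slope, which excludes foams, sandwich panels and attached ribs. The one available device is corrugation, and there is a known obstacle to it. A simply connected periodic sheet keeps three isometric modes among its six macroscopic modes of stretching and bending; see \cite{NW,RKN,SFSR}, and \cite{MC} for origami. Similarly, random roughness is predicted to increase the bending stiffness only at the expense of the stretching stiffness \cite{KN}.

Nevertheless, the extremal exponent is zero. We construct fixed Lipschitz spheres with
$$\K(S,h)\le\exp\big(C(\log 1/h)^{3/4}\big)$$
for all small $h$ (Theorem~\ref{th:1}). Theorem~\ref{th:2} and Corollary~\ref{cor:3} give the sharp exponents when the amplitude or the regularity of the corrugation is restricted. Theorem~\ref{th:5} shows that the linearized buckling pressure of the sphere can be exceeded by a power of $h$, with asymptotically the same amount of material and the same enclosed volume.

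The construction uses a honeycomb of pyramidal dimples. Linear rigidity of a star-shaped polyhedron is governed by an indefinite symmetric form. Each dimple contributes one positive direction to it, and the honeycomb makes it negative definite on a complement of these directions. We then dimple the faces of the polyhedron again, and iterate. The main difficulty is that an old crease acts as a hinge for the new pattern. A row of deeper dimples locks this hinge, whichever way the crease is folded.

Several ingredients are borrowed. The link between infinitesimal rigidity and mixed volumes goes back to Blaschke and Weyl; see Izmestiev \cite{Iz}. The signature of the form attached to a vertex is Minkowski's inequality in the plane, and it appears for origami vertices in \cite{CS}. Periodic crease patterns with and without bulk zero modes are distinguished in \cite{Top}. Hierarchical design against buckling was proposed, for other structures, by Farr \cite{Farr}. We also use rational blending functions from finite element theory, and Section~\ref{sec:5} adapts the idea of the Murat--Tartar div--curl lemma.

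\section{Preliminaries}
\label{sec:2}

Let $\Sp$ be the unit sphere, with variable $\omega$ and metric $\mathbb I$. A positive Lipschitz function $f$ on $\Sp$ defines the radial graph $S_f=\{f(\omega)\omega:\omega\in\Sp\}$. On $\Sp$, the symbol $\nabla$ is the intrinsic gradient, and $\Def v$ is the symmetrized covariant derivative of a tangent field $v$. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$. The norms $\|\cdot\|$ and $\|\cdot\|_{H^k}$ are those of $L^2(\Sp)$ and $H^k(\Sp)$, while on a shell we use
$$\|u\|_*^2=\frac1h\int_{\Omega^h}|u|^2 .$$
Rigid motions are always infinitesimal. Korn's inequality on the sphere reads
\begin{equation}
\label{2.1}
\min_{W=-W^T}\|v-W\omega\|_{H^1}\le C\|\Def v\|.
\end{equation}
Throughout, $h<1/3$, and $Q$ stands for a quantity
$$Q=\exp\big(C(\log 1/h)^{3/4}\big)=h^{-o(1)},$$
where $C$ may change from line to line. Constants are absolute unless a dependence is stated.

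\medskip
\noindent\textbf{Triangulations.}
Let $\mathcal I$ be the surface of a regular icosahedron inscribed in $\Sp$. Dividing each face into $N^2$ equilateral triangles gives a triangulation $\T_N$ with nodes $x_i$. Put $\ep=1/N$. We identify triangles with their radial projections. The singular values of the projection $\mathcal I\to\Sp$ have ratio less than $4/3$, so all angles of the spherical triangles lie between $46^\circ$ and $76^\circ$. The \emph{star} of a node is the union of the closed triangles containing it. Its edges are \emph{spokes} or \emph{rim edges}, according to whether they contain the node.

Let $X_N$ be the space of continuous functions on $\R^3$ that are linear on the cone over each triangle. Such a function $w$ is determined by the values $w_i=w(x_i)$. Its Sobolev norms refer to its restriction to $\Sp$, and $Dw$ is its gradient in $\R^3$. Let $\mathcal L\subset X_N$ be the space of linear functions. Let $\psi_i\in X_N$ equal $\ep$ at $x_i$ and zero at the other nodes.

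When the edge $ij$ is crossed in the direction of $x_i\times x_j$, the gradient $Dw$ jumps by $c_{ij}(w)\,x_i\times x_j$, where $c_{ij}=c_{ji}$. Set
$$\kappa_{ij}(w)=\ep\, c_{ij}(w),\qquad [w]_i^2=\sum_{j\sim i}\kappa_{ij}(w)^2,\qquad
[w]^2=\sum_{\text{edges }\ed}\kappa_\ed(w)^2 .$$
The \emph{fold} $\kappa_\ed$ is comparable to the jump of the slope, and is positive where $w$ is convex. It does not change when an edge is subdivided. The seminorm $[w]$ is a discrete $H^2$ seminorm with kernel $\mathcal L$. It depends on $N$, which will be clear from the context. We shall often use two evident facts: $[\sum\lambda_i\psi_i]^2\le C\sum\lambda_i^2$, and at the nodes of the star of $i$ the function $w$ differs from a linear one by at most $C\ep[w]_i$.

\medskip
\noindent\textbf{The mixed volume.}
The jumps around a node add up to zero. Hence there is a number $c_{ii}(w)$ with
\begin{equation}
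\label{2.2}
c_{ii}(w)x_i+\sum_{j\sim i}c_{ij}(w)x_j=0 .
\end{equation}
For $P,w,\phi\in X_N$ define
$$q_i(w,\phi)=c_{ii}(w)\phi_i+\sum_{j\sim i}c_{ij}(w)\phi_j,\qquad T(P,w,\phi)=\sum_iP_i\,q_i(w,\phi).$$
The form $q_i$ depends only on the restrictions of its arguments to the star of $i$, modulo $\mathcal L$. Therefore
\begin{equation}
\label{2.3}
|q_i(w,\phi)|\le C[w]_i[\phi]_i,\qquad |T(P,w,\phi)|\le C\max_i|P_i|\,[w][\phi].
\end{equation}
Subtract a linear function so that $w_i=0$. Then the linear pieces of $w$ around $i$ are invariant under translations along $x_i$, and they define a function $\bar w$ on the unit circle of $x_i^\perp$. If $\vartheta_j$ are the directions of the spokes on this circle, then
\begin{equation}
\label{2.4}
\bar w''+\bar w=\sum_{j\sim i}c_{ij}(w)|x_i\times x_j|\,\delta_{\vartheta_j},\qquad
|x_i|\,q_i(w,\phi)=\int_0^{2\pi}(\bar w\bar\phi-\bar w'\bar\phi').
\end{equation}
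For convex functions the last integral is twice a mixed area. So $T$ is the classical expression for six times the mixed volume of the polytopes with support functions $P,w,\phi$ \cite[Section 5.1]{Sch}. Every element of $X_N$ is a difference of two elements with positive folds. Indeed, one such element is the interpolant of the values $|x_i|^2$ plus a large multiple of the function equal to $1$ on $\mathcal I$. Consequently, \emph{$T$ is symmetric in its three arguments and does not change under refinement of the triangulation.}

\begin{lemma}
\label{lem:2.1}
(a) Let $G\in X_N$ have the values $G_i=|x_i|$. Then for $w,\phi\in X_N$,
$$T(G,w,\phi)=\D(w,\phi):=\int_\Sp(2w\phi-\nabla w\cdot\nabla\phi).$$
(b) Let $P\in X_N$ and $w,\phi\in X_{MN}$, where $w$ vanishes at the nodes of $\T_N$. Put $\ep'=\ep/M$. Then
$$T(P,w,\phi)=-\ep'\sum_{\ed\in\T_N}\kappa_\ed(P)\langle w,\phi\rangle_\ed,\qquad
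\langle w,\phi\rangle_\ed=\sum_{k=1}^{M}\frac{(w_k-w_{k-1})(\phi_k-\phi_{k-1})}{\ep'^2},$$
where $0,\dots,M$ label the nodes of $\T_{MN}$ along the edge $\ed$. In particular, $T(P,w,\phi)=0$ if $\phi$ is affine on each edge of $\T_N$.
\end{lemma}

\begin{proof}
(a) We have $(\Delta+2)\phi=0$ on each spherical triangle. The integral of $w$ over the arc $ij$, of length $\vartheta$, is $(w_i/|x_i|+w_j/|x_j|)\tan(\vartheta/2)$. Integration by parts and (\ref{2.2}) give
$$\D(w,\phi)=\sum_iw_i\sum_{j\sim i}c_{ij}(\phi)\Big(|x_j|-\frac{x_j\cdot x_i}{|x_i|}\Big)=\sum_iw_i\,q_i(\phi,G).$$
(b) On $\T_{MN}$, the number $q_i(P,\phi)$ vanishes if $i$ is interior to a triangle of $\T_N$. At the $k$-th interior node of $\ed$ it equals $\kappa_\ed(P)(\phi_{k+1}-2\phi_k+\phi_{k-1})/\ep'$. Multiply by $w_i$ and sum by parts.
\end{proof}

\noindent\textbf{The honeycomb.}
Suppose that $3$ divides $N$. A node has integer barycentric coordinates $n_1+n_2+n_3=N$ in a face of $\mathcal I$. Call it an \emph{apex} if $n_1\equiv n_2\equiv n_3\pmod 3$, and let $\A$ be the set of apexes. Every triangle has exactly one apex among its vertices. Thus the stars of the apexes, which are hexagons and twelve pentagons, tile the sphere.

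\begin{lemma}
\label{lem:2.2}
Let $a\in\A$ and $w\in X_N$.
\begin{itemize}
\item[(a)] The folds of $\psi_a$ are at most $-c$ on the spokes of $a$, at least $c$ on its rim, and zero elsewhere. Also $q_a(\psi_a,\psi_a)\ge c$.
\item[(b)] If $q_a(w,\psi_a)=0$, then $q_a(w,w)\le-c[w]_a^2$.
\item[(c)] If $\D(w,w)\le0$, then $[w]^2\le C\sum_{a\in\A}[w]_a^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Only the spokes and $q_a$ need an argument. At a neighbor $j$ of $a$, the function $\bar\psi_a$ is a hat of height comparable to $1$. At its top the derivative jumps by the height times $-(\cot\alpha+\cot\beta)$, where $\alpha,\beta\le76^\circ$ are the adjacent angles. This gives the bound on the spokes. By (\ref{2.2}),
$$q_a(\psi_a,\psi_a)=-\sum_{j\sim a}\kappa_{aj}(\psi_a)\,\frac{x_j\cdot x_a}{|x_a|^2}\ge c .$$

(b) If $\int\bar w=0$, then (\ref{2.4}) and Fourier series give
$$|x_a|\,q_a(w,w)\le-3\min_{l\in\mathrm{span}(\cos,\sin)}\int(\bar w-l)^2\le-c[w]_a^2 .$$
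In particular $\int\bar\psi_a\ne0$, by (a). For $w$ as in (b), choose $\lambda$ with $\int(\bar w+\lambda\bar\psi_a)=0$. Then
$$q_a(w,w)=q_a(w+\lambda\psi_a,w+\lambda\psi_a)-\lambda^2q_a(\psi_a,\psi_a)\le-c[w+\lambda\psi_a]_a^2-c\lambda^2\le-c'[w]_a^2 .$$

(c) A node $i\notin\A$ has six neighbors, and every second one is an apex. Suppose first that the three folds $\kappa_{ia}(w)$, $a\in\A$, vanish. The remaining three edges make consecutive angles between $92^\circ$ and $152^\circ$. Their jumps add up to zero, so their folds have one sign and comparable sizes. Hence $\bar w$ or $-\bar w$ is the support function of a triangle with area comparable to $[w]_i^2$, and $q_i(w,w)\ge c[w]_i^2$ by (\ref{2.4}).

In general, we remove the three folds by subtracting $\sum_a\kappa_{ia}(w)\psi_a/\kappa_{ia}(\psi_a)$, and obtain
$$q_i(w,w)\ge c[w]_i^2-C\sum_{a\in\A,\ a\sim i}\kappa_{ia}(w)^2 .$$
Every edge has an endpoint outside $\A$. So Lemma~\ref{lem:2.1}(a) and (\ref{2.3}) yield
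$$\D(w,w)=\sum_i|x_i|\,q_i(w,w)\ge c[w]^2-C\sum_{a\in\A}[w]_a^2 ,$$
which proves (c).
\end{proof}

\section{Main results}
\label{sec:3}

\begin{theorem}[Korn's first inequality with exponent zero]
\label{th:1}
Let $f_0\in C^1(\Sp)$ be positive and let $\delta_0>0$. There are a positive Lipschitz function $f$ with $\|f-f_0\|_{W^{1,\infty}}<\delta_0$, and constants $C,h_0>0$, such that
\begin{equation}
\label{3.1}
\K(S_f,h)\le\exp\big(C(\log1/h)^{3/4}\big)\quad\text{for all } h\in(0,h_0).
\end{equation}
For any $C_0$, the same bound holds for all $S_{\tilde f}$ with $|\tilde f-f|\le C_0h$ and $|\nabla\tilde f|\le C_0$. Then $C$ and $h_0$ depend also on $C_0$.
\end{theorem}

Since $\K\ge1$, the exponent zero is optimal. The last assertion allows one to mollify $f$ at a large multiple of the scale $h$. This gives shells in the classical sense, with smooth mid-surfaces whose radii of curvature are large compared with the thickness.

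The next theorem says that a corrugated sheet can be almost as rigid as the solid layer that contains it.

\begin{theorem}[The most rigid shell in a spherical layer]
\label{th:2}
There is $d_0>0$ such that, for $0<h\le d\le d_0$, some $f\in C^\infty(\Sp)$ satisfies
\begin{equation}
\label{3.2}
|f-1|\le Cd,\qquad|\nabla f|\le C\sqrt d,\qquad|\nabla^2f|\le C\frac dh,\qquad \K(S_f,h)\le\frac{Q}{d}.
\end{equation}
Conversely, for every $C_0$ there is $c>0$ with the following property. If $h\le d\le c$, $|f-1|\le C_0d$ and $|\nabla f|\le C_0$, then $\K(S_f,h)\ge c/d$.
\end{theorem}

\begin{corollary}[The least Korn exponent in $C^{1,\alpha}$]
\label{cor:3}
Let $0<\alpha\le1$ and let $L$ be sufficiently large. Then there is $c=c(\alpha,L)>0$ such that, for all small $h$,
$$c\,h^{-\frac{2\alpha}{1+\alpha}}\le\inf\big\{\K(S_f,h)\ :\ f\ge\tfrac12,\ \|f\|_{C^{1,\alpha}}\le L\big\}\le Q\,h^{-\frac{2\alpha}{1+\alpha}} .$$
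\end{corollary}

The elliptic rate $h^{-1}$ is the endpoint $\alpha=1$ of this scale. In Theorem~\ref{th:2} and Corollary~\ref{cor:3} the surface may depend on $h$.

\begin{remark}[Clamped shells]
Consider the part of the shell of Theorem~\ref{th:1} over a Lipschitz domain of $\Sp$ whose complement has interior points. Let $u$ vanish on its thin face. Extend $u$ by zero and apply (\ref{1.1}). The matrix $W$ is controlled on the rest of the shell, so $\|\nabla u\|_*\le Q\|e(u)\|_*$. Any $C^1$ graph over a closed disc is part of a radial graph about a distant point. Thus clamped plates, saddles and caps with flat points all have small Lipschitz perturbations with exponent zero.
\end{remark}

\begin{remark}[Typical $C^1$ shells]
For $f$ in a residual subset of the positive functions in $C^1(\Sp)$,
$$\liminf_{h\to0}\frac{\log\K(S_f,h)}{\log(1/h)}=0 .$$
Indeed, fix $k$ and mollify the function of Theorem~\ref{th:1} at a sufficiently small scale $h<1/k$. The result is within $C\delta_0$ of $f_0$ in $C^1$, and $\K\le h^{-1/k}$ on the $C^1$ ball of radius $h$ around it. So, for each $k$, the functions with $\K\le h^{-1/k}$ for some $h<1/k$ contain a dense open set.
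\end{remark}

\section{Proof of main results}
\label{sec:4}

\noindent\textbf{Reduction to a scalar inequality.}
Let $P\in X_N$ be positive on $\Sp$, and put $\rho=1/P$ there. Then $S_\rho=\{P=1\}$ is a polyhedron with vertices $p_i=x_i/P_i$, parametrized by $p=\rho\omega$. Let $\xi$ be a continuous displacement of it that is affine on each triangle. We regard $\xi$ as a function on $\Sp$, and denote its membrane strain by $\gamma=\mathrm{sym}(dp\cdot d\xi)$. Define
$$R_P(w)=\sup\{T(P,w,\phi)\ :\ \phi\in X_N,\ [\phi]\le1\}.$$

\begin{lemma}
\label{lem:strain}
Write $\xi=\zeta\omega+\rho v$ with $v$ tangent to $\Sp$, and let $w\in X_N$ have the values $w_i=x_i\cdot\xi_i$. Then
\begin{equation}
\label{4.1}
R_P(w)+\|\zeta-w\|_{H^1}\le C\|\gamma\|,\qquad
\Def v=P^2\gamma-P\zeta\,\mathbb I+\nabla P\odot\nabla\zeta ,
\end{equation}
where $C$ depends only on bounds for $\rho$, $1/\rho$ and $|\nabla\rho|$.
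\end{lemma}

\begin{proof}
By (\ref{2.2}),
\begin{align*}
\sum_{\text{edges }ij}c_{ij}(\phi)P_iP_j\,(p_i-p_j)\cdot(\xi_i-\xi_j)
&=\sum_i\xi_i\cdot\sum_{j\sim i}c_{ij}(\phi)(P_jx_i-P_ix_j)\\
&=\sum_iw_i\,q_i(\phi,P)=T(P,w,\phi).
\end{align*}
On each triangle, $\ep^2|\gamma|$ is comparable to the largest of the three numbers $|(p_i-p_j)\cdot(\xi_i-\xi_j)|$. The Cauchy--Schwarz inequality now bounds $R_P(w)$.

On each flat triangle, $\rho(\zeta-w)=p\cdot\xi-w(p)$ is a quadratic polynomial in $p$. It vanishes at the vertices, and its Hessian is twice the strain. This bounds $\zeta-w$. Finally, $\omega\cdot dv=-v\cdot d\omega$ gives $\gamma=\nabla\rho\odot\nabla\zeta+\rho\zeta\,\mathbb I+\rho^2\Def v$, which is the stated identity.
\end{proof}

Adding a translation to $\xi$ adds a linear function to $w$ and $\zeta$. Adding a rotation $Wp$ leaves them unchanged and adds $W\omega$ to $v$. Hence (\ref{2.1}) and (\ref{4.1}) show that, after subtracting a rigid motion,
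\begin{equation}
\label{4.2}
\|\xi\|_{H^1}\le C\|\gamma\|+C\min_{l\in\mathcal L}\|w-l\|_{H^1}.
\end{equation}
It remains to find polyhedra for which $R_P(w)$ controls the last term. The following property will be propagated from one scale to the next.

\begin{definition}
A function $P\in X_N$ is \emph{$(\theta,\Theta)$-stiff} if $0<\theta\le|\kappa_\ed(P)|\le\Theta$ for every edge $\ed$, and $\theta\ep[w]\le R_P(w)$ for every $w\in X_N$.
\end{definition}

\noindent\textbf{The first generation of dimples.}

\begin{lemma}
\label{lem:start}
There is $C_*\ge1$ with the following property. Let $3$ divide $N$, let $C_*\ep\le s\le1$, and put $d=s\ep$. Then $P=G+s\sum_{a\in\A}\psi_a$ is $(cs,Cs)$-stiff. If $w\in X_N$ is orthogonal to $\mathcal L$ in $L^2(\Sp)$, then
\begin{equation}
\label{4.3}
\|w\|+\sqrt d\,\|w\|_{H^1}+d\,[w]\le CR_P(w).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\kappa_\ed(G)|\le C\ep$, so $[G]\le C$. Each edge is a spoke of one apex or a rim edge of two. For large $C_*$ the bounds on the folds follow from Lemma~\ref{lem:2.2}(a). By Lemma~\ref{lem:2.1}(a),
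$$T(P,w,\phi)=\D(w,\phi)+d\sum_{a\in\A}q_a(w,\phi).$$
Put $|w|_d^2=\min_{l\in\mathcal L}\|w-l\|_{H^1}^2+d[w]^2$, and consider the spaces
$$X_+=\mathrm{span}\{G,\ \psi_a\ (a\in\A)\},\qquad
X_-=\Big\{w\ :\ \int_\Sp w=0,\ \ q_a(w,\psi_a)=0\ \ (a\in\A)\Big\}.$$
On $X_-$, spherical harmonics give $\D(w,w)\le-c\min_l\|w-l\|^2_{H^1}$. Lemma~\ref{lem:2.2}(b),(c) then gives $T(P,w,w)\le-c|w|_d^2$.

Next let $w=\lambda G+\sum\lambda_a\psi_a$ and $\mu^2=\sum\lambda_a^2$. We have $\|\sum\lambda_a\psi_a\|_{H^1}\le C\ep\mu$ and $\D(G,G)=8\pi+O(\ep)$. Also $\psi_a$ vanishes on the stars of the other apexes. Since $C_*\ep^2\le d\le\ep\le1/C_*$, for large $C_*$ we get
$$T(P,w,w)\ge4\pi\lambda^2-C\ep|\lambda|\mu+(cd-C\ep^2)\mu^2\ge c'(\lambda^2+d\mu^2)\ge c''|w|_d^2 .$$
In particular $X_+\cap X_-=\{0\}$ and $\dim X_+=|\A|+1$, so $X_N=X_+\oplus X_-$. For $w=w_++w_-$,
$$c(|w_+|_d^2+|w_-|_d^2)\le T(P,w,w_+-w_-)\le d^{-1/2}R_P(w)(|w_+|_d+|w_-|_d).$$
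Thus $|w|_d\le Cd^{-1/2}R_P(w)$. This proves stiffness and bounds the last two terms in (\ref{4.3}).

For the first term, solve $(\Delta+2)\Phi=w$ with $\|\Phi\|_{H^2}\le C\|w\|$. Let $\phi\in X_N$ interpolate $\Phi$ on $\Sp$. The usual estimates for linear interpolation, applied in gnomonic charts, give $[\phi]+\ep^{-1}\|\Phi-\phi\|_{H^1}\le C\|w\|$. Therefore
$$\|w\|^2=\D(w,\phi)+\D(w,\Phi-\phi)\le C\big(R_P(w)+d[w]+\ep\|w\|_{H^1}\big)\|w\|\le CR_P(w)\|w\|,$$
because $\ep\le\sqrt d$.
\end{proof}

\noindent\textbf{Passing to a finer scale.}
Let $M=3^m$ and $\ep'=\ep/M$. We call $\T_N$ \emph{coarse} and $\T_{MN}$ \emph{fine}. Let $I\colon X_{MN}\to X_N$ be interpolation at the coarse nodes, and put $X^0=\ker I$. For a function $y$ on the fine nodes of the coarse edges, put $Y(y)^2=\sum_\ed\langle y,y\rangle_\ed$.

\begin{lemma}
\label{lem:ext}
(a) There is a linear map $E\colon X_N\to X_{MN}$ such that $E\phi=\phi$ on the coarse edges and $[E\phi]\le C\sqrt m\,[\phi]$. The first seminorm is fine and the second is coarse.

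(b) If $y$ vanishes at the coarse nodes, it has an extension $\Ext y\in X^0$ with $[\Ext y]\le C\sqrt m\,Y(y)$.
\end{lemma}

\begin{proof}
(a) For a coarse edge $\ed$, let $\phi^\ed$ be the mean of the two linear functions that equal $\phi$ on the adjacent triangles. On a coarse triangle $\tau\subset\mathcal I$, with barycentric coordinates $\lambda_k$ and sides $\ed_k=\{\lambda_k=0\}$, define
$$\Phi=\sum_{k=1}^3\chi_k\phi^{\ed_k},\qquad\chi_k=\frac{\lambda_k^{-2}}{\lambda_1^{-2}+\lambda_2^{-2}+\lambda_3^{-2}} .$$
Extend $\Phi$ to be homogeneous of degree one. Near an interior point of $\ed_k$ we have $\Phi=\phi^{\ed_k}+O(\lambda_k^2)$. So $\Phi=\phi$ on the coarse edges, and $\Phi$ is $C^1$ across them.

On $\tau$ we have $\Phi-\phi=\ep\sum_k\alpha_k\lambda_k\chi_k$ with $|\alpha_k|\le C|\kappa_{\ed_k}(\phi)|$. Here
$$\lambda_3\chi_3=\frac{\lambda_1^2\lambda_2^2\lambda_3}{\lambda_1^2\lambda_2^2+\lambda_2^2\lambda_3^2+\lambda_3^2\lambda_1^2},$$
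and similarly for $k=1,2$. The numerator vanishes to at least third order at the vertices. The denominator is comparable to $(r/\ep)^2$, where $r$ is the distance to the vertices. Hence, with $\kappa_\tau=\sum_k|\kappa_{\ed_k}(\phi)|$,
$$|D\Phi-D\phi|\le C\kappa_\tau,\qquad|D^2\Phi|\le C\kappa_\tau/r .$$
Let $E\phi$ be the fine interpolant of $\Phi$. Its fold on a fine edge at distance $r$ from the coarse nodes is at most $C\ep'/(\ep'+r)$ times a sum of boundedly many nearby $\kappa_\tau$. Squaring and summing gives the factor $\log M$.

(b) Let $y_k$ be the piecewise affine interpolant of $y$ at the nodes of $\T_{3^kN}$ on the coarse edges. Thus $y_0=0$ and $y_m=y$. Interpolation is an orthogonal projection for $\langle\cdot,\cdot\rangle_\ed$, so $Y(y_k-y_{k-1})\le2Y(y)$. Extend $y_k-y_{k-1}$ by zero at the other nodes to $\phi_k\in X_{3^kN}$. Along a coarse edge it vanishes at every third node, so its values are controlled by its increments. Therefore, on $\T_{3^kN}$,
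$$[\phi_k]^2\le C3^{k-m}Y(y)^2 .$$
For $k<m$, extend $\phi_k$ to $X_{MN}$ by (a). Now sum over $k=1,\dots,m$.
\end{proof}

The next proposition is the main step of the paper. The loss in (\ref{4.4}) depends only logarithmically on the ratio $M$ of the scales.

\begin{proposition}
\label{prop:step}
There are constants $C_1$ and $c_1\in(0,1/4)$ with the following property. Let $P\in X_N$ be $(\theta,\Theta)$-stiff, let $0<\delta\le1$, and let $M=3^m\ge C_1m^2\Theta/\theta$ with $m\ge2$. Put
$$t=\delta\sqrt{\theta\Theta},\qquad\theta'=c_1\delta^2\theta/m .$$
Then there is a $(\theta',\Theta+Ct)$-stiff $P'\in X_{MN}$ such that $|P'-P|\le t\ep'$ at the fine nodes, and
\begin{equation}
\label{4.4}
R_P(Iw)\le C\sqrt m\,\frac t{\theta'}\,R_{P'}(w)\quad\text{for all } w\in X_{MN}.
\end{equation}
\end{proposition}

\begin{proof}
Divide the fine apexes into three classes: the coarse nodes $\A_0$, the other apexes on coarse edges $\A_1$, and the rest $\A_2$. Every third fine node along a coarse edge is an apex. The stars of the points of $\A_0\cup\A_1$ are pairwise disjoint. A point $a\in\A_1$ has two neighbors $a^\pm$ on its coarse edge $\ed$. Its four other neighbors, which we call \emph{lateral}, lie on no coarse edge. Put $t_a=-t\,\mathrm{sign}\,\kappa_\ed(P)$ and
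$$P'=P+\sum_{a\in\A_1}t_a\psi_a+\eta\sum_{a\in\A_2}\psi_a,\qquad\eta=c_0\delta^2\theta/m .$$
The small constant $c_0$ will be fixed at the end of Step 4, and no constant before that point depends on it. Note that $\eta\le c_0\min(t,\theta)$ and $t\le\Theta$.

\smallskip
\emph{Step 1: the folds.} Clearly all folds of $P'$ are at most $\Theta+Ct$ in size. For the lower bound we use Lemma~\ref{lem:2.2}(a). On a fine edge contained in a coarse edge, the contribution of $\A_1$ is zero or has the sign of the old fold. So the new fold has size at least $\theta-C\eta$. On the other edges of the stars of $\A_1$ the size is at least $ct-C\eta$. Every remaining edge is a spoke of a point of $\A_2$, or a rim edge of one or two such points, and there the size is at least $c\eta$. For small $c_0$, all folds have size at least $c\eta$.

\smallskip
The next three steps prove that
\begin{equation}
\label{4.5}
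\eta\ep'[w]\le C\sup\{T(P',w,\phi)\ :\ \phi\in X^0,\ [\phi]\le1\}\quad\text{for all } w\in X^0 .
\end{equation}
Fix $w\in X^0$ and denote the supremum by $\ep'F$. By Lemma~\ref{lem:2.1}(b),
\begin{gather*}
\frac1{\ep'}T(P',w,\phi)=b(\phi)+\eta\sum_{a\in\A_2}q_a(w,\phi),\\
b(\phi)=-\sum_{\ed}\kappa_\ed(P)\langle w,\phi\rangle_\ed+\sum_{a\in\A_1}t_aq_a(w,\phi).
\end{gather*}
With $F_1=F+\eta[w]$, it follows that
\begin{equation}
\label{4.6}
|b(\phi)|\le CF_1[\phi]\quad\text{for all }\phi\in X^0 .
\end{equation}

\emph{Step 2: the deep dimples lock the hinges.} By (\ref{4.6}) and duality, $\sum_ib(\psi_i)^2\le CF_1^2$, where the sum is over the fine nodes that are not coarse. Let $a\in\A_1$ lie on $\ed$, and let $j$ be a lateral neighbor. Then
$$b(\psi_j)=t_a\kappa_{aj}(w),\qquad
b(\psi_a)=\kappa_\ed(P)\,\frac{w_{a^+}-2w_a+w_{a^-}}{\ep'}+t_aq_a(w,\psi_a).$$
Let $o_a^2$ be the sum of $\kappa_{aj}(w)^2$ over the lateral neighbors. The first identity gives $\sum o_a^2\le CF_1^2/t^2$. The quotient in the second identity is at most $Co_a$ in size, since one can go around $a$ from $a^+$ to $a^-$ crossing only lateral spokes. Hence
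$$\sum_{a\in\A_1}q_a(w,\psi_a)^2\le C\Theta^2F_1^2/t^4 .$$
Now (\ref{2.2}) says that $q_a(w,\psi_a)x_a+\sum_{j\sim a}\kappa_{aj}(w)x_j=0$. Its vector product with $x_a$ gives $|\kappa_{aa^+}(w)-\kappa_{aa^-}(w)|\le Co_a$, because $x_{a^+}+x_{a^-}=2x_a$. Its scalar product with $x_a$ then gives $|\kappa_{aa^\pm}(w)|\le C(o_a+|q_a(w,\psi_a)|)$. We conclude that
\begin{equation}
\label{4.7}
J(w):=\Big(\sum_{a\in\A_1}[w]_a^2\Big)^{1/2}\le C\frac{\Theta}{t^2}F_1 .
\end{equation}

\emph{Step 3: the old creases stay straight.} Define a linear map $\Sigma\colon X^0\to X^0$ as follows. At the nodes of the star of each $a\in\A_1$, replace $\phi$ by the linear function that agrees with it at $a^+$, at $a^-$ and at one fixed lateral neighbor. Keep all other nodal values. Then $\Sigma\phi$ is linear on these stars, and
$$[\phi-\Sigma\phi]\le CJ(\phi)\le C[\phi].$$
On the coarse edges $\Sigma\phi=\Pi\phi$, where $\Pi$ replaces each value $\phi_a$, $a\in\A_1$, by $(\phi_{a^+}+\phi_{a^-})/2$. The map $\Pi$ averages disjoint pairs of consecutive increments. So it is an orthogonal projection for each $\langle\cdot,\cdot\rangle_\ed$.

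Let $y=-\mathrm{sign}\,\kappa_\ed(P)\,\Pi w$ on each $\ed$, and take $\phi=\Sigma\Ext y$. This function equals $y$ on the coarse edges and is linear on the stars of $\A_1$. Thus $b(\phi)\ge\theta\,Y(\Pi w)^2$, while $[\phi]\le C\sqrt m\,Y(\Pi w)$. By (\ref{4.6}),
\begin{equation}
\label{4.8}
Y(\Pi w)\le C\sqrt m\,F_1/\theta .
\end{equation}

\emph{Step 4: the shallow dimples control the rest.} Put $z=\Sigma(w-\Ext\Pi w)$. By (\ref{4.7}) and (\ref{4.8}),
\begin{equation}
\label{4.9}
[w-z]\le CJ(w)+C\sqrt m\,Y(\Pi w)\le C\Big(\frac\Theta{t^2}+\frac m\theta\Big)F_1\le\frac{Cc_0}{\eta}F_1 .
\end{equation}
The function $z$ vanishes on the coarse edges, hence on the stars of $\A_0$, and it is linear on the stars of $\A_1$. Each face of $\mathcal I$ projects into a hemisphere, and the first Dirichlet eigenvalue of a hemisphere is $2$. So $\D(z,z)\le0$, and Lemma~\ref{lem:2.2}(c) gives $[z]^2\le C\sum_{\A_2}[z]_a^2$. Define
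$$z^*=2\sum_{a\in\A_2}\lambda_a\psi_a-z,\qquad\lambda_a=\frac{q_a(z,\psi_a)}{q_a(\psi_a,\psi_a)} .$$
Then $z^*\in X^0$, $[z^*]\le C[z]$ and $b(z^*)=0$. By Lemma~\ref{lem:2.2}(a),(b), for $a\in\A_2$,
$$q_a(z,z^*)=\lambda_a^2q_a(\psi_a,\psi_a)-q_a(z-\lambda_a\psi_a,z-\lambda_a\psi_a)\ge c[z]_a^2 .$$
Consequently,
$$CF[z]\ge\eta\sum_{a\in\A_2}q_a(w,z^*)\ge c\eta[z]^2-C\eta[w-z][z].$$
Together with (\ref{4.9}), this gives $[w]\le CF/\eta+Cc_0[w]$. We fix $c_0$ so small that the last term is absorbed, and (\ref{4.5}) follows.

\smallskip
\emph{Step 5: the coarse nodes.} By (\ref{4.5}), the form $T(P',\cdot,\cdot)$ is nondegenerate on $X^0$. So for $\phi\in X_N$ there is a unique $\hat\phi\in E\phi+X^0$ such that $T(P',\hat\phi,\cdot)=0$ on $X^0$. By Lemma~\ref{lem:2.1}(b), $T(P,E\phi,\cdot)=0$ on $X^0$. Apply (\ref{4.5}) to $\hat\phi-E\phi$, and (\ref{2.3}) to $P'-P$. We get $[\hat\phi-E\phi]\le C(t/\eta)[E\phi]$, and hence
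$$[\hat\phi]\le\Lambda[\phi],\qquad\Lambda=C\sqrt m\,t/\eta .$$
The hypothesis on $M$ means that
\begin{equation}
\label{4.10}
\frac{\eta\Lambda^2}{M\theta}=\frac{Cm^2\Theta}{M\theta}\le\frac C{C_1}.
\end{equation}
Now let $w\in X_{MN}$. Since $w-EIw\in X^0$,
$$T(P',w,\hat\phi)=T(P',EIw,\hat\phi)=T(P,Iw,\phi)+T(P'-P,EIw,\hat\phi).$$
The second equality uses Lemma~\ref{lem:2.1}(b) twice: $EIw-Iw$ vanishes on the coarse edges, and $\hat\phi-\phi\in X^0$. By the stiffness of $P$,
$$R_P(Iw)\le\Lambda R_{P'}(w)+Ct\ep'\sqrt m\,\Lambda[Iw]\le\Lambda R_{P'}(w)+C\frac{\eta\Lambda^2}{M\theta}R_P(Iw).$$
For large $C_1$ we obtain $R_P(Iw)\le2\Lambda R_{P'}(w)$, which gives (\ref{4.4}). Finally, apply (\ref{4.5}) to $w-\widehat{Iw}$ and use (\ref{4.10}):
$$[w]\le[w-\widehat{Iw}]+\Lambda[Iw]\le\Big(\frac C{\eta\ep'}+\frac{2\Lambda^2}{\theta M\ep'}\Big)R_{P'}(w)\le\frac C{\eta\ep'}R_{P'}(w).$$
Together with Step 1, this proves the stiffness of $P'$ if $c_1$ is small.
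\end{proof}

\noindent\textbf{The iteration.}

\begin{proposition}
\label{prop:iter}
Let $P^{(0)}\in X_{N_0}$ be $(\theta_0,\Theta_0)$-stiff, and let $0<\delta\le1$. There are nested triangulations with meshes $\ep_j=1/N_j\to0$, and functions $P^{(j)}\in X_{N_j}$, such that on $\Sp$
\begin{equation}
\label{4.11}
\ep_j^{-1}|P^{(j)}-P^{(j-1)}|+|\nabla(P^{(j)}-P^{(j-1)})|\le C\delta\,2^{-j}\Theta_0,
\end{equation}
with $C$ absolute, and the following holds. Let $h\le\ell\le\ep_0$, and let $n$ be the first index with $\ep_n\le\ell$. Then $\ell/\ep_n\le Q$. Moreover, every $w\in X_{N_n}$ and its interpolant $w^{(0)}\in X_{N_0}$ satisfy
\begin{equation}
\label{4.12}
R_{P^{(0)}}(w^{(0)})+\Theta_0\|w-w^{(0)}\|_{H^1}\le Q\,R_{P^{(n)}}(w).
\end{equation}
The constant in $Q$ depends only on $\delta$ and $\Theta_0/\theta_0$.
\end{proposition}

\begin{proof}
At the $j$-th step apply Proposition~\ref{prop:step} with $m_j=m_*+j^2$ and $M_j=3^{m_j}$. The parameters are
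$$t_j=\delta\sqrt{\theta_{j-1}\Theta_{j-1}},\qquad\theta_j=c_1\delta^2\theta_{j-1}/m_j,\qquad\Theta_j=\Theta_{j-1}+Ct_j .$$
Since $\theta_j\le4^{-j}\Theta_0$, we have $\Theta_j\le(1+C2^{-j})\Theta_{j-1}$. So $\Theta_j\le C\Theta_0$ and $t_j\le C\delta2^{-j}\Theta_0$, which gives (\ref{4.11}). Also
$$\frac{\Theta_j}{\theta_j}\le C\frac{\Theta_0}{\theta_0}\Big(\frac{m_j}{c_1\delta^2}\Big)^j .$$
As $j\le\sqrt{m_j}$, the condition on $M_j$ holds for all $j$ once $m_*$ is large in terms of $\delta$ and $\Theta_0/\theta_0$.

There is nothing more to prove if $n=0$. Otherwise $\ep_{n-1}>h$, so $n\le C(\log1/h)^{1/3}$. The numbers $M_n$ and $\Theta_0/\theta_n$, and the product of the first $n$ constants in (\ref{4.4}), are all at most $\exp(Cn^2\log(n+1))\le Q$. In particular $\ell/\ep_n\le M_n\le Q$.

Let $w^{(j)}\in X_{N_j}$ interpolate $w$. By (\ref{4.4}), $R_{P^{(j)}}(w^{(j)})\le QR_{P^{(n)}}(w)$ for $j\le n$. On a triangle of $\T_{N_{j-1}}$, the gradient of $w^{(j)}-w^{(j-1)}$ is bounded by $C$ times the sum of $|\kappa_\ed(w^{(j)})|$ over the $O(M_j^2)$ fine edges inside it. Hence
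$$\|w^{(j)}-w^{(j-1)}\|_{H^1}\le CM_j^2\ep_j[w^{(j)}]\le\frac{CM_j^2}{\theta_j}R_{P^{(j)}}(w^{(j)})\le\frac Q{\Theta_0}R_{P^{(n)}}(w).$$
Summing over $j\le n$ gives (\ref{4.12}).
\end{proof}

\noindent\textbf{From the polyhedron to the shell.}
In the next lemma, functions on $\Sp$ are regarded as functions of $x=r\omega$ that do not depend on $r$.

\begin{lemma}
\label{lem:3d}
Let $0<s\le1$, $h\le s^2$ and $\ell=h/s$, and suppose that $\nu=\ell/\ep\ge1$. Let $\rho=1/P$ with $P\in X_N$, and let $f$ satisfy
$$C_0^{-1}\le\rho\le C_0,\qquad|f-\rho|\le C_0h,\qquad|\nabla f|+|\nabla\rho|\le C_0s .$$
Let $\Omega^h$ be the shell around $S_f$. For small $h$ there is a linear map $u\mapsto\xi$ from $H^1(\Omega^h,\R^3)$ to the piecewise affine displacements of $S_\rho$. It sends each rigid motion to its restriction, and
\begin{gather}
\label{4.13}
\|\gamma\|\le C\nu\|e(u)\|_*,\qquad|\nabla u|\le C|\nabla\xi|+g\quad\text{with}\quad\|g\|_*\le\frac{C\nu}s\|e(u)\|_*,\\
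\label{4.14}
\|u-\xi\|_*\le C\ell\Big(\|\nabla\xi\|+\frac\nu s\|e(u)\|_*\Big).
\end{gather}
The constants and the bound on $h$ depend only on $C_0$.
\end{lemma}

\begin{proof}
Note that $h\le\ell\le\sqrt h\le s$. Let $\Omega_i$ be the part of $\Omega^h$ within distance $C_2\ell$ of the ray through $x_i$, where $C_2$ is large. Use Cartesian coordinates centered at $p_i$, with third axis along this ray, and put $L_i=\mathrm{diag}(\ell,\ell,h)$.

Near $\Omega_i$, the surface $S_f$ is a graph with slope at most $Cs$ and height at most $Ch$. The faces of the shell are envelopes of translates of this graph, so they obey the same bounds. Their vertical distance is comparable to $h$. Thus the sets $L_i^{-1}\Omega_i$ are uniformly bi-Lipschitz images of a cylinder. Korn's and Poincar\'e's inequalities hold on such sets with uniform constants, since they are John domains with uniform parameters \cite{ADM}.

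The field $L_iu(L_i\,\cdot)$ has strain $L_ie(u)L_i$. Let $\mathcal E_i^2$ be the mean of $|e(u)|^2$ over $\Omega_i$. We obtain rigid motions $k_i$ with
\begin{equation}
\label{4.15}
\frac1{|\Omega_i|}\int_{\Omega_i}\Big(|L_i(u-k_i)|^2+|L_i\nabla(u-k_i)L_i|^2\Big)\le C\ell^4\mathcal E_i^2 .
\end{equation}
The $33$ entry of $\nabla(u-k_i)$ is an entry of $e(u)$. So the quadratic means of $|\nabla(u-k_i)|$ and $|u-k_i|/\ell$ over $\Omega_i$ are at most $C\mathcal E_i/s$. The sets $\Omega_i$ overlap at most $C\nu^2$ times, whence
\begin{equation}
\label{4.16}
\ep^2\sum_i\mathcal E_i^2\le C\|e(u)\|_*^2 .
\end{equation}
We take $k_i$ to minimize the left side of (\ref{4.15}), so that it is linear in $u$, and put $\xi_i=k_i(p_i)$.

Let $i\sim j$. The two axes make an angle at most $C\ep\le Cs$, so $|L_iL_j^{-1}|\le C$. The set $L_i^{-1}(\Omega_i\cap\Omega_j)$ contains a ball of radius $c$. Since $k_i-k_j$ is affine, (\ref{4.15}) gives
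$$|L_i(k_i-k_j)(p_j)|\le C\ell^2(\mathcal E_i+\mathcal E_j).$$
Also $|L_i^{-1}(p_i-p_j)|\le C\ep/\ell$. Therefore
$$|(p_i-p_j)\cdot(\xi_i-\xi_j)|=|(p_i-p_j)\cdot(k_i-k_j)(p_j)|\le C\ep\ell(\mathcal E_i+\mathcal E_j),$$
and (\ref{4.16}) gives the bound on $\gamma$.

Consider a triangle with vertex $i$, and let $\mathcal E$ be the sum of its three numbers $\mathcal E_j$. On this triangle $|\xi-k_i|\le C\ell\mathcal E/s$. A skew matrix is controlled by its restriction to a plane, so $|\nabla k_i|\le C|\nabla\xi|+C\nu\mathcal E/s$ there. At the points of the shell over the triangle,
$$|\nabla u|\le|\nabla(u-k_i)|+|\nabla k_i|,\qquad|u-\xi|\le|u-k_i|+Ch|\nabla k_i|+C\ell\mathcal E/s .$$
Square, integrate, sum over the triangles and use (\ref{4.16}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Constants may now depend on $f_0$, $\delta_0$ and $C_0$. The interpolants of $1/f_0$ in $X_N$ converge to $1/f_0$ in $W^{1,\infty}(\Sp)$. Fix a large $N_0$ divisible by $3$. Consider the product of all the folds of $P$ and the determinant of $T(P,\cdot,\cdot)$ on $X_{N_0}/\mathcal L$. It is a polynomial in $P\in X_{N_0}$, and it does not vanish identically, by Lemma~\ref{lem:start}. Wherever it is nonzero, $P$ is $(\theta_0,\Theta_0)$-stiff for some $\theta_0,\Theta_0$. Choose such a $P^{(0)}$ close to the interpolant.

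Apply Proposition~\ref{prop:iter} with $\delta$ small. By (\ref{4.11}), the functions $P^{(j)}$ converge in $W^{1,\infty}(\Sp)$ to a positive function $1/f$ with $\|f-f_0\|_{W^{1,\infty}}<\delta_0$.

Given a small $h$, take $s=1$, $\ell=h$ and the corresponding index $n$. By (\ref{4.11}), $|f-1/P^{(n)}|\le Ch$. So Lemma~\ref{lem:3d} applies to $P^{(n)}$ and $f$, or $\tilde f$, with $\nu\le Q$. For $u\in H^1(\Omega^h,\R^3)$, let $\xi$ and $w$ be given by Lemmas~\ref{lem:3d} and~\ref{lem:strain}. Since $R_{P^{(0)}}$ is a norm on the fixed space $X_{N_0}/\mathcal L$, estimates (\ref{4.12}), (\ref{4.1}) and (\ref{4.13}) give
$$\min_{l\in\mathcal L}\|w-l\|_{H^1}\le QR_{P^{(n)}}(w)\le Q\|\gamma\|\le Q\|e(u)\|_* .$$
By (\ref{4.2}) and (\ref{4.13}), we have $\|\nabla u\|_*\le Q\|e(u)\|_*$ after subtracting a rigid motion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
\textbf{The construction.} Choose $N_0$ divisible by $3$ with $\sqrt d\le\ep_0\le2\sqrt d$, and put $s=C_*\ep_0$. Take $P^{(0)}$ from Lemma~\ref{lem:start}. Apply Proposition~\ref{prop:iter} with $\delta=1$ and $\ell=h/s\le\ep_0$. All constants are absolute, because $\Theta_0/\theta_0\le C$.

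By (\ref{4.11}), the function $\rho=1/P^{(n)}$ satisfies $|\rho-1|\le Cs\ep_0$ and $|\nabla\rho|\le Cs$. Let $f$ be its mollification at the scale $\ell$. Then
\begin{equation}
\label{4.17}
|f-1|\le Cs\ep_0,\qquad|f-\rho|\le Ch,\qquad|\nabla^kf|\le C_k\,s\,\ell^{1-k}\quad(k\ge1).
\end{equation}
This gives the first three bounds in (\ref{3.2}), and Lemma~\ref{lem:3d} applies. By (\ref{4.3}) and (\ref{4.12}),
$$\min_{l\in\mathcal L}\|w-l\|_{H^1}\le Qd^{-1/2}R_{P^{(n)}}(w).$$
As above, (\ref{4.1}), (\ref{4.2}) and (\ref{4.13}) yield $\K(S_f,h)\le Q/d$.

\textbf{The Ansatz.} For a function $Z$ and tangent fields $V,B$ on $\Sp$, a calculation in spherical coordinates gives
\begin{equation}
\label{4.18}
\begin{aligned}
U(r\omega)&=Z\omega+rV+(r-1)(B-\nabla Z),\\
e(U)&=\Def V+\frac1r(Z\,\mathbb I+\omega\odot B)+\frac{r-1}r(\Def B-\nabla^2Z).
\end{aligned}
\end{equation}
Take $V=B=0$, and let $Z$ be a standard bump of height $d$ and width $\sqrt d$. Under the assumptions of the converse, $|r-1|\le Cd$ on the shell, and its radial thickness is comparable to $h$. Hence $\|e(U)\|_*^2\le Cd^3$. Since $\partial_rU=-\nabla Z$, we have $\|\nabla U\|_*^2\ge cd^2$. As $U$ vanishes over a hemisphere, $\|\nabla U-W\|_*\ge c\|\nabla U\|_*$ for every constant $W$. Thus $\K(S_f,h)\ge c/d$.
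\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3}]
Take $d=h^{2\alpha/(1+\alpha)}\ge h$ in Theorem~\ref{th:2}. By interpolation, the $C^\alpha$ seminorm of $\nabla f$ is at most $Cd^{(1-\alpha)/2}(d/h)^\alpha=C$. This proves the upper bound.

For the lower bound put $\ell=h^{1/(1+\alpha)}$, and use Cartesian coordinates $(x',x_3)$ adapted to a tangent plane of $S_f$. The nearby part of the shell over $|x'|\le\ell$ lies in $|x_3|\le Ch$. On this part let $U=(-x_3\nabla Z,Z)$, where $Z(x')$ is a bump of height $1$ and width $\ell$. Let $U=0$ elsewhere. Then $\|e(U)\|_*\le Ch/\ell$ and $\|\nabla U\|_*\ge c$, so $\K(S_f,h)\ge c\ell^2/h^2$.
\end{proof}

\section{On the buckling pressure of dimpled spheres}
\label{sec:5}

A small Korn constant does not by itself make a shell strong, because corrugation may concentrate the stress. We now show that, under uniform pressure, the gain in rigidity outweighs this concentration.

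Let $\mathsf L_0$ be a constant isotropic elasticity tensor, positive definite on symmetric matrices. Let $\sigma_h$ be the linear elastic stress in $\Omega^h$ due to a unit pressure on the outer face $\partial^+\Omega^h$, the inner face being free. To exclude rigid motions, let $V^h$ consist of the fields $\phi\in H^1(\Omega^h,\R^3)$ for which $\phi$ and $\nabla\phi-\nabla\phi^T$ have mean zero. Following \cite{GT,GH1,H2}, the constitutively linearized critical load is
$$\lambda_{\rm cl}(S,h)=\inf\frac{\int_{\Omega^h}\langle\mathsf L_0e(\phi),e(\phi)\rangle}{-\int_{\Omega^h}\langle\sigma_h,\nabla\phi^T\nabla\phi\rangle},$$
where the infimum is over the $\phi\in V^h$ with positive denominator. For the round sphere it is of order $h^2$, as in Zoelly's classical formula \cite{Zo}.

\begin{theorem}[The sphere is not the strongest shell]
\label{th:5}
For small $h$ there are $f_h\in C^\infty(\Sp)$ with $\|f_h-1\|_{C^1}\to0$ and $h\|\nabla^2f_h\|_{L^\infty}\to0$, such that
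$$\lambda_{\rm cl}(S_{f_h},h)\ge h^{31/16}/Q .$$
The constant in $Q$ depends only on $\mathsf L_0$.
\end{theorem}

\begin{proof}
Repeat the construction of Theorem~\ref{th:2}, now with $\sqrt h\le\ep_0\le2\sqrt h$ and $s=1/\log(1/h)$. Put $d=s\ep_0$ and $P=P^{(n)}$, and let $f_h$ be the mollification of $1/P$ at the scale $\ell=h/s$. The assertions about $f_h$ follow from (\ref{4.17}). Powers of $1/s$ are absorbed in $Q$, and $|r-1|\le C\sqrt h$ on the shell.

\smallskip
\emph{Step 1: a refined Korn inequality.} Let $\|e(u)\|_*\le1$, and take $\xi,\zeta,v,w,w^{(0)}$ as in Section~\ref{sec:4}. We claim that, after subtracting a rigid motion, there are a tangent field $v_0$ and a function $g$ with
\begin{gather}
\label{5.1}
\|\zeta\|+\|v_0\|_{H^1}\le Q,\qquad\|\zeta\|_{H^1}+\|w^{(0)}\|_{H^1}\le Qh^{-1/4},\\
\label{5.2}
\|u-\zeta\omega-v_0\|_*\le Qh^{1/4},\qquad|\nabla u|\le C|\nabla w^{(0)}|+g,\qquad\|g\|_*\le Q .
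\end{gather}
Choose the translation so that $w^{(0)}\perp\mathcal L$. By (\ref{4.13}), (\ref{4.1}), (\ref{4.12}) and (\ref{4.3}),
$$\|\zeta-w^{(0)}\|_{H^1}+\|w^{(0)}\|+\sqrt d\,\|w^{(0)}\|_{H^1}+d\,[w^{(0)}]\le Q .$$
Assign to each node of $\T_{N_0}$ the value of $Dw^{(0)}$ on an adjacent triangle. Interpolate these vectors, and let $z$ be the tangential part of the result on $\Sp$. Then
$$\|z-\nabla w^{(0)}\|\le C\ep_0[w^{(0)}]\le Q,\qquad\|z\|_{H^1}\le C[w^{(0)}]+C\|w^{(0)}\|_{H^1}\le Q/d .$$
Put $v_0=v-(P-1)z$. By (\ref{4.1}),
$$\Def v_0=P^2\gamma-P\zeta\,\mathbb I+\nabla P\odot(\nabla\zeta-z)-(P-1)\Def z .$$
Since $|P-1|\le Cd$, this has norm at most $Q$. By (\ref{2.1}), we can choose the rotation so that (\ref{5.1}) holds. Finally $\xi=\zeta\omega+\rho v_0+(1-\rho)z$, so (\ref{5.2}) follows from (\ref{4.13}) and (\ref{4.14}).

\smallskip
\emph{Step 2: the energy does not concentrate.} From now on, $u$ is the displacement with stress $\sigma=\mathsf L_0e(u)=h\sigma_h$. Thus
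\begin{equation}
\label{5.3}
\frac1h\int_{\Omega^h}\langle\sigma,e(\phi)\rangle=\mathcal F(\phi):=-\int_{\partial^+\Omega^h}\phi\cdot\mathbf n\quad\text{for all }\phi\in H^1(\Omega^h,\R^3),
\end{equation}
where $\mathbf n$ is the outer normal. The functional $\mathcal F$ vanishes on rigid motions. Subtract from $u$ the rigid motion of Step 1. The trace inequality gives
$$\|u\|_{L^2(\partial^+\Omega^h)}\le C(\|u\|_*+h\|\nabla u\|_*)\le Q\|e(u)\|_* .$$
Taking $\phi=u$ in (\ref{5.3}), we find $\|e(u)\|_*\le Q$. Hence (\ref{5.1}) and (\ref{5.2}) hold for $u$.

Let $\varrho=h^{1/8}$. Let $\chi(\omega)$ be a standard cutoff, equal to $1$ on a given cap of radius $\varrho$ and supported in the doubled cap. Taking $\phi=\chi u$ gives
\begin{equation}
\label{5.4}
\frac1h\int_{\Omega^h}\chi\langle\sigma,e(u)\rangle=\mathcal F(\chi u)-\frac1h\int_{\Omega^h}\Big\langle\sigma,\frac{u\odot\nabla\chi}{r}\Big\rangle,\qquad|\mathcal F(\chi u)|\le Q\varrho .
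\end{equation}
We show that $u\odot\nabla\chi/r$ is close to a strain. Put $\Gamma=v_0\odot\nabla\chi$ and $B=\zeta\nabla\chi$. The two-dimensional Sobolev inequality bounds the $L^2$ norm of $v_0$ on the doubled cap by $C\varrho\log(1/\varrho)\|v_0\|_{H^1}$. So
$$\|\Gamma\|_{H^1}+\|B\|\le Q/\varrho,\qquad\|B\|_{H^1}\le Qh^{-1/4}/\varrho .$$
The trace-free part of $\Def$ is an elliptic operator on $\Sp$. It is onto the trace-free symmetric tensors, because the sphere has no nonzero holomorphic quadratic differentials. We can therefore solve
$$\Def V+Z_0\,\mathbb I=\Gamma,\qquad\|V\|_{H^2}+\|Z_0\|_{H^1}\le Q/\varrho .$$
Let $Z$ be the projection of $Z_0$ on the spherical harmonics of degree at most $h^{-1/4}$. Then $\|Z-Z_0\|+\sqrt h\,\|Z\|_{H^2}\le Qh^{1/4}/\varrho$. By (\ref{5.2}), the field $U$ in (\ref{4.18}) satisfies
$$\|e(U)-u\odot\nabla\chi/r\|_*\le Qh^{1/4}/\varrho .$$
Moreover, $\|e(U)(r\,\cdot)\|\le Q/\varrho$ whenever $|r-1|\le C\sqrt h$. The divergence theorem between $\Sp$ and $\partial^+\Omega^h$ gives $|\mathcal F(U)+\int_\Sp Z|\le Q\sqrt h/\varrho$. Also
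$$\Big|\int_\Sp Z\Big|=\frac12\Big|\int_\Sp\mathrm{tr}\,\Gamma\Big|=\frac12\Big|\int_\Sp\chi\,\mathrm{div}\,v_0\Big|\le Q\varrho .$$
Use (\ref{5.3}) with $\phi=U$ in (\ref{5.4}). We obtain, uniformly in the cap,
\begin{equation}
\label{5.5}
\frac1h\int_{\Omega^h}\chi|\sigma|^2\le Q\Big(\varrho+\frac{h^{1/4}}\varrho\Big)\le\mu^2,\qquad\mu=Qh^{1/16}.
\end{equation}

\emph{Step 3: the Rayleigh quotient.} By (\ref{4.17}), the domain $h^{-1}\Omega^h$ has uniformly smooth faces at distance one from each other. The traction of $\sigma$ on them is $-h\mathbf n$ or zero. Local elliptic regularity for the traction problem and (\ref{5.5}) give
$$\|\sigma\|_{L^\infty}\le C\sup_xh^{-3/2}\|\sigma\|_{L^2(\Omega^h\cap B(x,4h))}+Ch\le C\mu/h .$$
For a triangle $\tau$ of $\T_{N_0}$, let $\Omega_\tau$ be the part of the shell over $\tau$. By (\ref{5.5}), $h^{-1}\int_{\Omega_\tau}|\sigma|\le C\ep_0\mu$.

Now let $\phi\in V^h$ with $\|e(\phi)\|_*=1$. Step 1, applied to $\phi$, gives $|\nabla\phi-W|\le C|\nabla w^{(0)}|+g$ for a skew matrix $W$. Since the skew part of $\nabla\phi$ has mean zero, $|W|\le C\|\nabla\phi-W\|_*\le Qh^{-1/4}$. As $Dw^{(0)}$ is constant on each $\tau$,
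\begin{align*}
\frac1h\int_{\Omega^h}|\sigma||\nabla\phi|^2
&\le C\|\sigma\|_{L^\infty}\|g\|_*^2+C\ep_0\mu\sum_\tau\sup_\tau|\nabla w^{(0)}|^2+C\|\sigma\|_*|W|^2\\
&\le\frac{Q\mu}h+\frac{C\mu}{\ep_0}\|w^{(0)}\|_{H^1}^2+Qh^{-1/2}\le Qh^{-15/16}.
\end{align*}
Since $\sigma_h=\sigma/h$, this proves that $\lambda_{\rm cl}\ge h^{31/16}/Q$.
\end{proof}

\begin{remark}
Theorem~\ref{th:5} concerns $\lambda_{\rm cl}$. As in \cite{H2}, identifying it with the buckling load of a hyperelastic shell requires further information on the nonlinear trivial branch, which we do not establish. We do not claim that the exponent $31/16$ or the subpolynomial factor $Q$ is optimal.
\end{remark}

\end{document}
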